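\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf\Large Semiuniversal deformations of graded Brauer graph algebras}
\author{Claude}
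\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract:} We determine the base of the semiuniversal $A_\infty$-deformation of every graded Brauer graph algebra in characteristic zero, apart from a family of planar graphs with at most four vertices. It is cut out by explicit quadrics which can be read off from the surface model. In particular, we obtain the complete local ring of the scheme of algebras at an ordinary Brauer graph algebra, bipartite or not. The same method determines the deformations of the Ginzburg dg algebras of triangulated closed surfaces.}

\section{Introduction}

A Brauer graph algebra is a finite dimensional symmetric algebra attached to a ribbon graph $\Gamma$ with a multiplicity $m_v\geq1$ at each vertex $v$. Thickening $\Gamma$ gives an oriented surface $\Sigma$, whose boundary components are called the faces of $\Gamma$. Opper and Zvonareva \cite{OZ} introduced graded versions of these algebras, governed by a line field on $\Sigma$, and used them to classify Brauer graph algebras up to derived equivalence.

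Liu, Wang and Xing \cite{LWX} computed the second Hochschild cohomology when $\Gamma$ is bipartite and the grading is trivial. They found a basis of cocycles of four types (A)--(D), lifted each of them to a formal deformation, and observed an obstruction to combining the two cocycles of a bigon. As a long-term aim they proposed the deformation theory of graded Brauer graph algebras and of the related Ginzburg dg algebras. For gentle algebras the corresponding theory has been developed by Bocklandt and van de Kreeke \cite{BK} and by Barmeier, Schroll and Wang \cite{BSW}.

In this paper we solve this deformation problem: we find all the parameters and all the obstructions, to every order. We work over an algebraically closed field $\kk$ of characteristic zero. For a face $F$, let $-w_F$ be its winding number, so that $w_F$ is the perimeter of $F$ if the grading is trivial. The parameters are the following.
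\begin{itemize}
\item[(A)] One parameter $a$ if the line field is orientable.Otherwise we put $a=0$.
\item[(B)] Parameters $b_{v,i}$ for each vertex $v$ and $1\leq i<m_v$.
\item[(C)] The coordinates of a class $c\in\HH^1(\Sigma;\kk)$. We write $c(F)$ for its value on the boundary component $F$.
\item[(D)] For each face $F$ with $w_F\leq3$, the coefficients $\varphi_k,\psi_k,\tau_k$ of the following series in a variable $s$. Different faces have independent coefficients.
\[
\begin{array}{c|c|c|c}
w_F&\varphi_F&\psi_F&\tau_F\\ \hline
3&0&c(F)&\tau_1\\
2&a+\varphi_1s&c(F)+\psi_1s&0\\
1&\varphi_0&c(F)&\tau_3\\
\leq0,\ \text{even}&a+\sum_{k\geq1}\varphi_ks^k&c(F)+\sum_{k\geq1}\psi_ks^k&0\\
<0,\ \text{odd}&\sum_{k\geq0}\varphi_ks^k&c(F)+\sum_{k\geq1}\psi_ks^k&0
\end{array}
\]
\end{itemize}
We call a graded Brauer graph {\it exceptional} if it has genus $0$, all $w_F\leq3$, and at most four of the $w_F$ are odd. An exceptional graph has at most four vertices. In the setting of \cite{LWX}, the exceptional graphs are just the planar graphs with two vertices.

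\begin{theorem}\label{main}
Let $B$ be the algebra of a graded Brauer graph which is not exceptional. Then $B$ has a semiuniversal $A_\infty$-deformation whose base has the parameters {\rm(A)--(D)} and is defined by the quadratic equations
\begin{equation}\label{eqs}
a\,c=0,\qquad \psi_F\,\varphi_F=\psi_F\,\frac{d\varphi_F}{ds}=\psi_F\,\tau_F=0\quad\text{for all faces $F$ with $w_F\leq3$.}
\end{equation}
\end{theorem}

In particular, the parameters are linear coordinates on $\hh^2(B)$, and this space is finite dimensional if and only if all $w_F$ are positive. The equations at a face have a simple meaning. Near $F$, the Koszul dual of $B$ looks like an algebra of functions on a plane. The series $\psi_F$, $\varphi_F$ and $\tau_F$ describe a Poisson structure, a Casimir function and a Poisson vector field on this plane.

For the trivial grading, $A_\infty$-deformations are ordinary deformations. We obtain the local structure of the scheme $\mathrm{Alg}_d$ of unital associative multiplications on $\kk^d$.

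\begin{corollary}[see Corollary \ref{branches}]
Let $B$ be a Brauer graph algebra of dimension $d$ whose graph is not exceptional. Then $\mathrm{Alg}_d$ is reduced at $B$, and is formally an explicit union of linear subspaces. It is smooth at $B$ if and only if $\Gamma$ is a tree, or $\Gamma$ is not bipartite and all its faces have perimeter at least $4$.
\end{corollary}

Now let $\Gamma$ be the trivalent graph dual to a triangulation of a closed surface with punctures, so that the faces of $\Gamma$ are the punctures. Consider the completed Ginzburg dg algebra whose potential is the sum of the triangles. Its Koszul dual is a Brauer graph algebra with all arrows in degree $1$, and we measure its deformations by those of this dual (see Definition \ref{def:ginz}).

\begin{theorem}\label{ginz}
Suppose that the surface has positive genus or at least five punctures. Then the Koszul dual of the Ginzburg dg algebra has a semiuniversal $A_\infty$-deformation with parameters $c\in\HH^1(\Sigma;\kk)$ and, for each puncture $F$, the coefficients of
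\[
\psi_F=c(F)+\sum_{k\geq1}\psi_ks^k,\qquad \tau_F=\sum_{k\geq1}\tau_ks^k .
\]
Its base is defined by the equations $\psi_F\tau_F=0$.
\end{theorem}

Our starting point is the description of a Brauer graph algebra as the quotient of an infinite dimensional gentle algebra by one regular normal element (compare Gnedin \cite{Gn}). The cohomology computation in the appendix adapts the computations for gentle algebras in \cite{BK,CSSS} (see also \cite{BSSWW}) to a twisted tensor product. We then write down deformations at the vertices and at each face separately, some of them by means of Zhang twists \cite{Zh}.

The main point is that these local deformations can be combined without any further equation. In positive genus we deduce this from a grading by a Heisenberg group. In genus zero we use localizations and an estimate based on Euler's formula. We do not determine the base for the exceptional graphs, and Example \ref{exa:fail} shows that Theorem \ref{main} can fail for them.

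\medskip
\textbf{Outline.}\; Section \ref{sec:2} fixes the definitions. In Section \ref{sec:3} we construct a Koszul model and identify the parameters with cohomology classes. In Section \ref{sec:4} we construct the family, and in Section \ref{sec:5} we prove that it is semiuniversal. Section \ref{sec:6} contains consequences and examples. Appendix \ref{app} computes the cohomology of the Koszul complex.

\section{Graded Brauer graph algebras and deformation functors}\label{sec:2}

\subsection{Graded Brauer graph algebras}

Let $\Gamma$ be a connected ribbon graph with vertex set $V$, edge set $E\neq\emptyset$ and set of half-edges $H$. For $h\in H$ we denote by $v(h)$ its vertex, by $\bar h=\{h,\iota h\}$ its edge, and by $h^+$ its successor around $v(h)$. The faces are the orbits of the permutation $h\mapsto h':=\iota(h^+)$. Let $X$ be the disjoint union of $V$ and the set of faces. If $g$ is the genus, then $|X|=|E|+2-2g$.

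The quiver $Q$ has vertex set $E$ and arrows $\alpha_h\colon\bar h\to\overline{h^+}$. Paths are written from right to left. Put
\[
\Lambda=\kk Q/\langle\alpha_{h'}\alpha_h\mid h\in H\rangle .
\]
This algebra has a basis consisting of the paths which turn around a vertex of $\Gamma$. Let $C_h$ be the cycle which starts with $\alpha_h$ and turns once around $v(h)$. Given multiplicities $m_v\geq 1$, we write $m_h=m_{v(h)}$.

\begin{definition}\label{def:bga}
A graded Brauer graph is a triple $(\Gamma,m,\gr)$, where $\gr\colon H\to\ZZ$ is any function. Its algebra is
\[
B=\Lambda/\big\langle(-1)^{\gr(h)}C_h^{m_h}-(-1)^{\gr(\iota h)}C_{\iota h}^{m_{\iota h}}\mid h\in H\big\rangle,\qquad|\alpha_h|=\gr(h^+)-\gr(h).
\]
\end{definition}

These are the graded modified Brauer graph algebras of \cite{OZ,LWX}; the winding number of the edge $\bar h$ is $\pm(\gr(h)-\gr(\iota h))$. For $\gr=0$ we obtain the ordinary Brauer graph algebras.

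\begin{definition}\label{def:ginz}
Let $\Gamma$ be trivalent and let all $m_v=1$. The algebra of Ginzburg type is $B=\Lambda/\langle C_h-C_{\iota h}\mid h\in H\rangle$ with all $|\alpha_h|=1$.
\end{definition}

The dual of the bar construction of this algebra is the completed Ginzburg dg algebra whose potential is the sum of the $3$-cycles around the vertices of $\Gamma$ (see \cite{CHQ} for this duality). We refer to Definitions \ref{def:bga} and \ref{def:ginz} as the {\it Brauer case} and the {\it Ginzburg case}, and treat them together.

In both cases $B=\Lambda/\langle z\rangle$, where
\[
z=\sum_{h\in H}q_hC_h^{m_h},\qquad q_h=\pm1.
\]
In the Brauer case $q_hq_{\iota h}=-(-1)^{\gr(h)+\gr(\iota h)}$, and $z$ has degree $n=0$. In the Ginzburg case $q_hq_{\iota h}=-1$, and $z$ has degree $n=3$. Put
\[
\nu_h=(-1)^{n|\alpha_h|}q_{h^+}/q_h,\qquad w_v=\sum_{v(h)=v}|\alpha_h|,\qquad w_F=\sum_{h\in F}(1-|\alpha_h|).
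\]
For $x\in X$, let $\nu_x$ be the product of the $\nu_h$ over the half-edges of $x$. Then $\sum_{x\in X}w_x=2|E|$, and
\begin{equation}\label{signs}
\begin{array}{lllll}
\text{Brauer case:}&w_v=0,&\nu_v=1,&&\nu_F=(-1)^{w_F};\\
\text{Ginzburg case:}&w_v=3,&\nu_v=-1,&w_F=0,&\nu_F=1.
\end{array}
\end{equation}
In the Brauer case with $g=0$ it follows that $\sum_F(w_F-2)=2|V|-4$. Hence an exceptional graph has at most four vertices.

The signs $\nu_h$ define a local system $\nu$ on the graph underlying $Q$. We call $B$ {\it orientable} if $\nu$ is trivial. In the Brauer case this says that the line field is orientable, and for $\gr=0$ it says that $\Gamma$ is bipartite. If $B$ is orientable, we change the signs of some pairs $(q_h,q_{\iota h})$ so that all $\nu_h=1$.

\subsection{Deformation functors}

For a dg algebra $N$ over $\kk^E$, let $C(N)$ be its normalized Hochschild complex relative to $\kk^E$, formed with the product over all arities. Up to a shift it is a dg Lie algebra. We always use Hochschild degrees, so Maurer--Cartan elements have degree $2$.

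For a local Artinian $\kk$-algebra $(R,\mathfrak m_R)$ with residue field $\kk$, let $\Def_B(R)$ be the set of gauge classes of Maurer--Cartan elements of $C(B)\otimes\mathfrak m_R$. These are the (possibly curved) $A_\infty$-deformations of $B$ over $R$. Let $\cX(R)$ be the set of assignments of elements of $\mathfrak m_R$ to the parameters which satisfy the equations of Theorem \ref{main}, respectively Theorem \ref{ginz}. The two theorems assert that there is a morphism $\cX\to\Def_B$ which is smooth and is bijective for $R=\kk[t]/\langle t^2\rangle$.

We use the following standard facts. All of them are compatible with additional gradings.
\begin{itemize}
\item[(F1)] (See \cite{Ma}.) Let $R'\to R$ be a small extension with kernel $I$, and let $\mu'$ be any lift of a Maurer--Cartan element $\mu$. The {\it defect} $d\mu'+\frac12[\mu',\mu']$ is a cocycle. Its class in $\HH^3\otimes I$ vanishes if and only if $\mu$ has a Maurer--Cartan lift. This class is gauge invariant and natural for $L_\infty$-morphisms. Two Maurer--Cartan lifts differ by a cocycle, and are gauge equivalent if this cocycle is exact. Quasi-isomorphisms have $L_\infty$-quasi-inverses and preserve deformation functors.
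\item[(F2)] (Keller \cite{Ke}.) Let $N\to L$ be a morphism of dg algebras with $L\otimes^{\mathbf L}_NL\simeq L$. Then there is an $L_\infty$-morphism $C(N)\to C(L)$ inducing the map $\hh^*(N)\to\hh^*(N,L)\cong\hh^*(L)$. This applies to quasi-isomorphisms and to central localizations.
\item[(F3)] Let $M$ be a semi-free dg algebra over $\kk^E$. The cochains of arity $0$ together with the derivations form a dg Lie subalgebra $\fd(M)\subseteq C(M)$. The inclusion is a quasi-isomorphism, because the cone of $\Omega^1M\to M\otimes_{\kk^E}M$ is a semi-free bimodule resolution of $M$.
\end{itemize}

{\it From now until the end of Section \ref{sec:5}, we assume the hypotheses of Theorem \ref{main} or Theorem \ref{ginz}.}

\section{The Koszul model and its Hochschild cohomology}\label{sec:3}

\subsection{A pair of Koszul dual algebras}

Adjoin to $\Lambda$ an element $\varepsilon$ of degree $n-1$ which commutes with the idempotents, and put
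\[
\tL=\Lambda\langle\varepsilon\rangle/\big\langle\varepsilon^2,\ \varepsilon\alpha_h-(-1)^{(n-1)|\alpha_h|}\nu_h\alpha_h\varepsilon\big\rangle=\Lambda\oplus\Lambda\varepsilon .
\]
We have $z\alpha_h=(q_{h^+}/q_h)\alpha_hz$ and $\varepsilon z=(-1)^nz\varepsilon$. Hence $\partial_z\Lambda=0$ and $\partial_z\varepsilon=z$ define a differential on $\tL$. Since $z$ is not a zero divisor in $\Lambda$, the map $(\tL,\partial_z)\to B$ is a quasi-isomorphism. When no differential is indicated, $\tL$ has the zero differential.

The algebra $\tL$ has a quadratic Gr\"obner basis, so it is Koszul \cite{Pr}. Its Koszul dual $A$ is generated over $\kk^E$ by arrows $\beta_h$ parallel to the $\alpha_h$ and by an element $u$ commuting with the idempotents, with
\[
|\beta_h|=1-|\alpha_h|,\qquad|u|=2-n,\qquad\beta_{h^+}\beta_h=0,\qquad u\beta_h=\nu_h^{-1}\beta_hu .
\]
(No further sign occurs, since $n|\beta_h|=0$.) It has a basis of monomials $Pu^j$, where $P$ is a path which runs along a face. Let $\gamma_h$ be the cycle which starts with $\beta_h$ and runs once around the face of $h$.

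Let $A^*$ be the coalgebra spanned by the dual basis of these monomials, and let $(M,d_0)$ be its cobar construction. Thus $M$ is a free algebra over $\kk^E$, with one generator for each monomial of $A$ other than the idempotents. The {\it height} of the generator dual to $Pu^j$ is $j$, and height is additive on products. Koszulity means that there is a surjective quasi-isomorphism
\[
\pi\colon(M,d_0)\to\tL
\]
which sends the generators dual to $\beta_h$ and $u$ to $\alpha_h$ and $\varepsilon$, and kills the others.

We give $\alpha_h,\beta_h,u,\varepsilon$ the {\it weights} $(h,0),(-h,0),(0,1),(0,-1)$ in $\ZZ^H\oplus\ZZ$. Put
\[
[v]=\sum_{v(h)=v}h,\qquad[F]=-\sum_{h\in F}h,\qquad\bar\omega=\sum_{x}\omega_x[x]\quad\text{for }\omega=\sum_x\omega_xx\in\ZZ^X .
\]
As $\Gamma$ is connected, the kernel of $\omega\mapsto\bar\omega$ is generated by $\one=\sum_{x\in X}x$.

Let $\fc$ be the direct sum of the weight spaces of $\fd(M,d_0)$. By transposition, $\fc$ is also the direct sum of the weight spaces of the dg Lie algebra $C(A)$. Here cochains with values in the augmentation ideal of $A$ correspond to derivations of $M$, and cochains with values in $\kk^E$ to elements of $M$. We will use both descriptions.

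As a graded space $\fd(M)=\mathrm{Hom}(A^*,M)$, where $\mathrm{Hom}$ denotes maps of $\kk^E$-bimodules. Composition with $\pi$ is a quasi-isomorphism from $\fc$ to the dg algebra
\[
K=\bigoplus_{e,e'\in E}eAe'\otimes e\tL e',\qquad d=[\Theta,-],
\]
where
\[
\Theta=\eta+\sum_h\theta_h,\qquad\theta_h=\beta_h\otimes\alpha_h,\qquad\eta=u\otimes\varepsilon .
\]
It sends a cochain $\Phi\in C(A)$ to $\pm\Phi(\Theta,\dots,\Theta)$. The cohomology $\HH(K)$ is, weight by weight, the Hochschild cohomology of both $A$ and $\tL$, and its product is the cup product \cite{Ne}.

\subsection{Cohomology classes and parameters}

\begin{proposition}\label{prop:coh}
The space $\HH(K)$ is concentrated in the weights $(k[x],j)$ with $x\in X$, $k\geq0$ and $j\geq-1$.
\begin{enumerate}
\item In weight $(0,j)$ with $j\geq0$, it is $\HH^*(Q;\nu^j)\otimes\langle u^j,u^j\eta\rangle$ if $jn$ is even, and zero otherwise. In weight $(0,-1)$ it is $\HH^*(Q;\nu)\otimes\langle u^{-1}\eta\rangle$, where $u^{-1}\eta:=1\otimes\varepsilon$.
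\item Let $k\geq1$ and consider the conditions
\[
{\rm(i)}\quad\nu_x^{\,j}=(-1)^{kw_x},\qquad\qquad{\rm(ii)}\quad\nu_x^{\,k}=(-1)^{jn}.
\]
In weight $(k[x],j)$, a basis is $\chi,\chi\theta,\chi\eta,\chi\theta\eta$ if $j\geq0$ and {\rm(i)}, {\rm(ii)} hold. A basis is $\chi\eta,\chi\theta\eta$ if $j=-1$ and {\rm(i)} holds. Otherwise the weight space is zero.

Here $\theta=\theta_h$ for any half-edge $h$ of $x$. The element $\chi=\chi^x_{k,j}$ is $\sum_{h\in F}\pm\gamma_h^ku^j\otimes1$ if $x=F$, and $\sum_{v(h)=v}\pm u^j\otimes C_h^k$ if $x=v$.
\end{enumerate}
In particular, every class of weight $(k[x],j)$ has degree
\begin{equation}\label{degree}
kw_x+j(2-n)+p\qquad\text{with }0\leq p\leq2,
\end{equation}
where $p$ counts the factors $\theta$ and $\eta$.
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

We now attach a class of degree $2$ to each parameter. To $a$ we attach $u$, and to $b_{v,i}$ we attach $\chi^v_{i,1}$.

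We identify $\HH^1(\Sigma;\kk)$ with a complement of $\kk^V+\kk^E$ in $\kk^H$, so that $c=(c_h)_{h\in H}$ and $c(F)=\sum_{h\in F}(c_h-c_{h^+})$. To $c$ we attach $\sum_h(c_h-c_{h^+})\theta_h\eta$. This identifies $\HH^1(\Sigma;\kk)$ with the part of $\HH^1(Q;\kk)\eta$ which vanishes on the cycles around the vertices.

Fix a face $F$ with $w=w_F\leq3$, and put $\gamma=\sum_{h\in F}\gamma_h$. In the Ginzburg case put $s=\gamma$. In the Brauer case put
\begin{equation}\label{sf}
(s,f_0)=\begin{cases}(\gamma u^{-w/2},\ u)&\text{if $w$ is even},\\(\gamma^4u^{-2w},\ \gamma^2u^{1-w})&\text{if $w$ is odd}.\end{cases}
\end{equation}
To the parameters $\varphi_k$, $\psi_k$, $\tau_k$ of $F$ we attach the classes $f_0s^k$, $s^k\theta\eta$, $\chi^F_{k,-1}\eta$.

\begin{lemma}\label{lem:deg2}
The classes attached to the parameters of a face $F$ form a basis of the part of $\HH^2(K)$ of weights $(k[F],j)$ with $k\geq1$. The remaining part of $\HH^2(K)$ is spanned by $u$ (if $B$ is orientable), by $\HH^1(Q;\kk)\eta$, by classes $\chi^v_{k,j}\theta\eta$ with $j\geq0$, and by classes $\chi^v_{k,j}$. In the last classes, $j=1$ in the Brauer case and $j=3k-2$ in the Ginzburg case.
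\end{lemma}

\begin{proof}
We use \eqref{signs} and set \eqref{degree} equal to $2$.

Consider the Brauer case. If $w$ is even, (i) and (ii) always hold. The solutions are $p=0$ with $kw+2j=2$, $j\geq0$, and $p=2$ with $kw+2j=0$, $j\geq-1$. If $w$ is odd and $j\geq0$, then $k$ and $j$ must be even, and we obtain the same two equations. If $w$ is odd and $j=-1$, then $k$ is odd, so $p=1$ and $kw=3$. This is the table in the introduction, and there are no solutions for $w\geq4$. At a vertex, or for $k=0$, the solutions are $(j,p)=(1,0)$ and $(0,2)$.

Consider the Ginzburg case. At a face the solutions are $(j,p)=(0,2)$ and $(-1,1)$, for every $k\geq1$. For $k=0$ only the first remains, because $\HH^0(Q;\nu)=0$. At a vertex we need $j\equiv k \pmod 2$ and $3k-j+p=2$.
\end{proof}

\section{Construction of the family}\label{sec:4}

We regard $\partial_z$ itself as a deformation of $\tL$. For this we add to the parameters one auxiliary variable $b_{v,m_v}$ for each vertex, attached to $\chi^v_{m_v,1}$. These variables will be set equal to $1$ in Section \ref{sec:5}. Let $\widetilde S$ be the polynomial ring on all the variables. Let $\mathcal Q\subseteq\widetilde S$ be the span of the quadrics defining $\cX$, and put $S=\widetilde S/\langle\mathcal Q\rangle$.

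A variable attached to a class of weight $(k[x],j)$ is given the {\it multidegree} $(kx,j)\in\NN^X\times\ZZ$. Multidegrees, unlike weights, distinguish $\one$ from $0$. The ring $S$ is graded by the multidegree $(\omega,j)$ and by the polynomial degree $r$, which we call the {\it order}. For a dg Lie algebra $\fl$ graded by weights, put
\[
\fl(S)=\prod_{\omega\in\NN^X,\ j\in\ZZ,\ r\geq1}S_{\omega,j,r}\otimes\fl_{\bar\omega,j}.
\]
We say that an element of $\fl(S)$ is {\it supported on} a subset of $\NN^X$ if its components vanish for $\omega$ outside this subset. Our aim is to construct a Maurer--Cartan element of $\fc(S)$.

\subsection{The Heisenberg grading}

Suppose that $g\geq1$. The quiver $Q$ embeds in the closed surface as the medial graph of $\Gamma$, and its complement consists of one disc for each $x\in X$. Hence
\[
\pi_1(Q)=\Big\langle\mathsf a_1,\mathsf b_1,\dots,\mathsf a_g,\mathsf b_g,\ \ell_x\ (x\in X)\ \Big|\ \prod_i[\mathsf a_i,\mathsf b_i]\prod_x\ell_x=1\Big\rangle,
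\]
where $\ell_v$ is conjugate to the cycle around $v$, and $\ell_F$ to the inverse of the cycle around $F$. Let $G$ be the group generated by $\mathsf a,\mathsf b$ and central elements $\zeta_x$, with the relation $[\mathsf a,\mathsf b]\prod_x\zeta_x=1$. It is the product of the integral Heisenberg group and a free abelian group, and the elements $\zeta^\omega=\prod_x\zeta_x^{\omega_x}$ are pairwise distinct for $\omega\in\ZZ^X$.

Send $\mathsf a_1,\mathsf b_1,\ell_x$ to $\mathsf a,\mathsf b,\zeta_x$, and the other generators to $1$. After choosing a spanning tree of $Q$, this assigns to each path $p$ an element $\mathsf g(p)\in G$, multiplicatively.

Consider a cochain in $\mathrm{Hom}(A^*,M)$ which sends one basis element to a monomial and kills the others. Forgetting $u$, we obtain an input path $P$ and a parallel output path $p$. We say that the cochain has {\it content} $\omega$ if $\mathsf g(p)\mathsf g(P)^{-1}=\zeta^\omega$. We use the same term for sums of such cochains, and in $K$.

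\begin{lemma}\label{lem:heis}
Let $g\geq1$. The cochains of content $\omega$ form a direct summand of the complex $\fc$, and contents add under the bracket. This summand is acyclic unless $\omega\in\NN x$ for some $x\in X$.
\end{lemma}

\begin{proof}
Each term of the differential replaces $\mathsf g(p)\mathsf g(P)^{-1}$ by a conjugate. Since $\zeta^\omega$ is central, we obtain a direct summand. Substituting a cochain of content $\omega$ into a monomial multiplies its value under $\mathsf g$ by $\zeta^\omega$, so contents add. Finally, $\fc\to K$ respects these decompositions, and the classes of weight $(k[x],j)$ in Proposition \ref{prop:coh} have content $kx$.
\end{proof}

If $g\geq1$, we call an element of $\fc(S)$ {\it admissible} if its components of multidegree $(\omega,j)$ have content $\omega$. If $g=0$, every element is called admissible.

\subsection{Deformations of types (A), (B) and (C)}

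Replace $q_h$ by $q_he^{c_h}$, and accordingly $\nu_h$ by $\nu_he^{c_{h^+}-c_h}$. We obtain algebras $\tL(c)$ and $A(c)$ over $\kk[[c]]$, with the same monomial bases as before. The product of $A(c)$ gives a differential $d_c$ on $M\otimes\kk[[c]]$, with a surjection $\pi_c$ onto $\tL(c)$. In each weight, $N=\ker\pi_c$ is a finite complex of finite free $\kk[[c]]$-modules which is acyclic at $c=0$. Hence it is contractible.

Modulo $ac$, the element $au$ is central in $A(c)$. The algebra $A(c)$ with curvature $au$ is therefore a Maurer--Cartan element $\mu^0\in\fc(S)$ supported on $\{0\}$. We choose the sign of the curvature so that it transposes to the derivation $d_a$ of $M$ which sends the generator dual to $u$ to $a$ and kills the other generators.

Over $T=\kk[[c]][a,b]/\langle ac\rangle$, where $b$ includes the auxiliary variables, define a differential on $\tL(c)\otimes_{\kk[[c]]} T$ by
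\[
\partial\Lambda=0,\qquad\partial\varepsilon=a+\sum_{h\in H}\sum_{i=1}^{m_h}b_{v(h),i}\,q_he^{c_h}C_h^i .
\]

\begin{lemma}\label{lem:vertex}
There is a differential $D$ on $M\otimes T$ with $\pi_cD=\partial\pi_c$, such that $\mu^V=D-d_0$ is an admissible Maurer--Cartan element of $\fc(S)$, supported on $\NN^V$ and equal to $\mu^0$ for $\omega=0$.
\end{lemma}

\begin{proof}
Let $\fb\subseteq T$ be the ideal generated by the variables $b$. Order the generators of $M$ first by height and then by length. We define $D$ on them inductively, so that $D\equiv d_c+d_a$ modulo $\fb$ and $D-d_c$ lowers the height.

Let $y$ be a generator, and let $M_<$ and $N_<$ be the parts of $M\otimes T$ and $N\otimes_{\kk[[c]]} T$ of height less than that of $y$. Both $M_<$ and $y_1=(d_c+d_a)y$ involve only earlier generators. Since $(d_c+d_a)^2=0$, we have $Dy_1\in\fb M_<$. Choose $y_2\in\fb M_<$ with $\pi_c(y_1+y_2)=\partial\pi_c(y)$. Then $D(y_1+y_2)$ is a cycle of $\fb N_<$.

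The complex $\fb N_<$ is acyclic, because the graded pieces of its height filtration are contractible. So $D(y_1+y_2)=Dy_3$ for some $y_3\in\fb N_<$, and we put $Dy=y_1+y_2-y_3$. All the maps used are homogeneous for the weight and, if $g\geq1$, for the $G$-grading, once the variables are given the opposite degrees. Hence the choices can be made homogeneously.
\end{proof}

Applying $\pi$, we see that the linear term of $\mu^V$ represents, up to sign, the classes attached to $a$, $b$ and $c$.

\subsection{Deformations of type (D)}

\begin{lemma}\label{lem:face}
For every face $F$ there is an admissible Maurer--Cartan element $\mu^F\in\fc(S)$, supported on $\NN F$ and equal to $\mu^0$ for $\omega=0$. Its linear term $\mu_1^F$ represents, up to nonzero scalars, the classes attached to the variables. Moreover, the coefficients of the classes $[\mu_1^F,\mu_1^F]\in\prod_{\omega,j}\widetilde S_{\omega,j,2}\otimes\HH^3(K)$, taken for all $F$, span $\mathcal Q$.
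\end{lemma}

\begin{proof}
Let $A_F(c)$ be generated by the arrows $\beta_h\colon h\to h'$ of the cyclic quiver with vertex set $F$ and by $u$, with the commutation relations of $A(c)$. Then $A(c)$ is the inverse image of $\kk^E[u]$ under the map $\prod_FA_F(c)\to\kk^H[u]$ which kills the arrows (with scalars extended to $\kk[[c]]$).

We shall deform the single factor $A_F(c)$ to an algebra with a differential $\partial_F$ and a closed central element $f$ of degree $2$. Modulo the arrows, the product will be unchanged, $\partial_F$ will vanish, and $f$ will be $au$. We use $0$ and $au$ in the other factors and take the inverse image again. The result is a curved dg deformation of $A$, which is $\mu^F$ when written in the basis of monomials $Pu^j$. If $F$ has no parameters, we simply take $\mu^F=\mu^0$.

Write $w=w_F$ and $\psi_0=c(F)$, and drop the index $F$ from the series. Choose an arrow $\beta_0$ of $F$. After rescaling $u$ at the vertices of the cyclic quiver, $u$ commutes with all other arrows, and
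\begin{equation}\label{rel}
u\beta_0=\nu_Fe^{\psi_0}\beta_0u .
\end{equation}
The rescaling does not change $au$, because $ac=0$.

In each case below the deformed product is associative without using the equations. The class of $[\mu^F_1,\mu^F_1]$ is therefore given by the terms of order $2$ in the commutator $[f,-]$ and in the failure of $\partial_F$ to respect the relations. We evaluate these on $\Theta$ and use Proposition \ref{prop:coh}. For $\omega=0$, the commutator $[au,-]$ gives the class $a\sum_h(c_h-c_{h^+})u\theta_h$, whose coefficients span the quadrics $ac$.

\smallskip
{\it Case 1: the Brauer case with $w\leq0$.} Let $A_F=A_F(0)$. The elements $s$ and $f_0$ of \eqref{sf} are central in $A_F$, of degrees $0$ and $2$. Let $\vartheta$ be the derivation which fixes $\beta_0$ and kills the other generators. Put
\[
\xi=\psi(s)\vartheta,\qquad x\star y=x\cdot\exp\big(\tfrac{|x|}2\,\xi\big)(y),\qquad f=f_0\,\varphi(s),\qquad\partial_F=0 .
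\]
Since $\xi$ is a derivation of degree $0$, the product $\star$ is associative; it is a Zhang twist \cite{Zh}. Modulo $\psi_1,\psi_2,\dots$ it satisfies \eqref{rel}. So in the basis of $\star$-monomials it extends $A_F(c)$. The linear term of $\psi_k$ changes \eqref{rel} by $\pm s^k\beta_0u$, and hence represents $\pm s^k\theta\eta$.

The equations $\psi\varphi=\psi\,d\varphi/ds=0$ are equivalent to $\psi f=\psi\vartheta(f)=0$. They give $f\xi=0$ and $\xi(f)=0$, so that $f\star y=fy=y\star f$. Without the equations we have, in order $2$,
\[
f\star y-y\star f=\psi f\,\vartheta(y)-\tfrac{|y|}2\,\psi\vartheta(f)\,y .
\]
The class of this derivation is $\big(\psi f-\frac w2\psi\vartheta(f)\big)\theta-\psi\vartheta(f)\eta$. Its coefficients span the quadrics of $F$.

\smallskip
{\it Case 2: the Brauer case with $w=2$.} Replace \eqref{rel} by $u\beta_0=e^{\psi_0}\beta_0u+\psi_1\gamma\beta_0$. This defines an Ore extension of the path algebra of the cyclic quiver. Put $f=au+\varphi_1\gamma$ and $\partial_F=0$. The quadrics of $F$ span the same space as $a\psi_0$, $a\psi_1$, $\varphi_1\psi_0$, $\varphi_1\psi_1$, so they make $f$ central. Conversely, in order $2$,
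\[
[f,\beta_0]=a\psi_0\,\beta_0u+a\psi_1\,\gamma\beta_0,\qquad[f,u]=-\varphi_1\psi_0\,\gamma u-\varphi_1\psi_1\,\gamma^2 .
\]
For $\omega\neq0$ we obtain the independent classes $\gamma\theta$, $\gamma\eta$, $\gamma^2u^{-1}\eta$, with the last three quadrics as coefficients.

\smallskip
{\it Case 3: the Brauer case with $w\in\{1,3\}$.} Keep \eqref{rel}, and let $k=3/w$. Put $f=\varphi_0\gamma^2$ if $w=1$, and $f=0$ if $w=3$. Put
\[
\partial_F\beta_h=0,\qquad\partial_Fu=\tau_k\sum_{h\in F}\pm\gamma_h^k .
\]
Since $\nu_F=(-1)^w$, the signs can be chosen so that $\partial_F$ respects the relations when $\psi_0=0$. If $\tau_k\psi_0=\varphi_0\psi_0=0$, then $\partial_F$ is a derivation and $f$ is central. Clearly $\partial_F^2=0$ and $\partial_Ff=0$.

In order $2$, applying $\partial_F$ to \eqref{rel} leaves $\pm\tau_k\psi_0\gamma^k\beta_0$, which gives the nonzero class $\chi^F_{k,-1}\theta\eta$. For $w=1$ we also have $[f,u]=-2\varphi_0\psi_0\gamma^2u$, which gives the nonzero class $\gamma^2\eta$.

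\smallskip
{\it Case 4: the Ginzburg case.} Replace \eqref{rel} by $u\beta_0=e^{\psi(\gamma)}\beta_0u$, which again defines an Ore extension. Put $f=0$, $\partial_F\beta_h=0$ and $\partial_Fu=\tau(\gamma)$. Applying $\partial_F$ to the relation leaves $(1-e^{\psi(\gamma)})\tau(\gamma)\beta_0$. This vanishes if $\psi\tau=0$. In order $2$ it gives the independent classes $\chi^F_{k,-1}\theta\eta$, multiplied by the coefficients of $\psi\tau$.

\smallskip
In all cases a variable of multidegree $(kF,j)$ occurs together with $k$ full turns around $F$. Hence $\mu^F$ is admissible.
\end{proof}

\subsection{Gluing the local deformations}

Call $\omega\in\NN^X$ {\it pure} if it lies in $\NN^V$ or in $\NN F$ for some face $F$, and {\it mixed} otherwise.

\begin{proposition}\label{prop:glue}
There is a Maurer--Cartan element $\mu\in\fc(S)$ whose pure components are those of $\mu^V$ and of the $\mu^F$.
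\end{proposition}

In genus zero the proof needs two lemmas.

\begin{lemma}\label{lem:loc}
Suppose that $|X|\geq3$. For each $x\in X$ there are a dg Lie algebra $\fl^x$ graded by weights and a weight-preserving $L_\infty$-morphism $\rho_x\colon\fc\to\fl^x$ with the following properties.
\begin{enumerate}
\item $\HH(\fl^x)$ is concentrated in the weights $(k[x],j)$ with $k\in\ZZ$, and in the degrees \eqref{degree}.
\item $\rho_x$ induces an isomorphism on cohomology in the weights $(k[x],j)$ with $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=F$, put $N=A$ and $t=\sum_{h\in F}\gamma_h^2$. If $x=v$, put $N=\tL$ and $t=\sum_{v(h)=v}C_h^2$. Since $\nu_x^2=1$, the element $t$ is central, of even degree and of weight $(2[x],0)$. Weight by weight, $\fc$ is quasi-isomorphic to $C(N)$; for $N=\tL$ this follows from (F2) and (F3). Let $\fl^x$ be the sum of the weight spaces of $C(N[t^{-1}])$, and let $\rho_x$ be given by (F2).

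The terms of the Koszul bimodule resolution of $N$ are finitely generated, and only one term contributes to a given weight and degree. Hence $\HH(\fl^x)=\HH(K)[t^{-1}]$. By Proposition \ref{prop:coh}, multiplication by $t$ is bijective from weight $(k[x],j)$ to weight $((k+2)[x],j)$ for $k\geq1$. If $\lambda\notin\ZZ[x]$, then $\HH(K)$ vanishes in weight $(\lambda+2i[x],j)$ for large $i$, because no other $[y]$ is proportional to $[x]$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:euler}
Suppose that $g=0$ and that every face has a parameter. Let $\omega=d\one+kx$ with $d\geq1$ and $k\leq0$, and suppose that $S_{\omega,j,r}\neq0$. Then $\HH(\fc)$ and $\HH(\fl^x)$ vanish in weight $(\bar\omega,j)$ in all degrees $\geq2$.
\end{lemma}

\begin{proof}
In the Brauer case all $w_F\leq3$, so there are at least five faces with odd $w_F$. In the Ginzburg case there are at least five faces. In either case call these faces {\it light}. The algebra $B$ is not orientable, so there is no variable $a$.

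Put $\kappa(\omega,j)=\sum_y\omega_yw_y+j(2-n)$. On the variables $c$ this function vanishes. By \eqref{degree}, its value on a variable of multidegree $(ly,j)$ with $l\geq1$ is $2-p\leq2l$. If $y$ is a light face, this value is at most $l$, since there $p=0$ occurs only for even $l$. As $\omega_y\leq d$ for all $y$, and $|X|=|E|+2$, we obtain
\[
\kappa(\omega,j)\leq d\,(2|X|-5)=d\,(2|E|-1).
\]
On the other hand, $\kappa(\omega,j)=2d|E|+kw_x+j(2-n)$. Hence $kw_x+j(2-n)\leq-d\leq-1$, and the degrees \eqref{degree} are at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
We construct $\mu$ by induction on the order. In order $1$ there are no mixed components. Suppose that $\mu$ has been defined in orders less than $r$. Every summand of a pure $\omega$ is pure, so the prescribed components solve the pure part of the Maurer--Cartan equation in order $r$. It remains to show that the obstructions
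\[
o_{\omega,j}\in S_{\omega,j,r}\otimes\HH^3(\fc)_{\bar\omega,j}
\]
vanish for mixed $\omega$. By Proposition \ref{prop:coh}, we only have to consider $\omega=d\one+kx$ with $d\geq1$ and $k\geq0$.

\smallskip
{\it Case 1: $g\geq1$.} We keep $\mu$ admissible. Then $o_{\omega,j}$ has content $\omega$. By Lemma \ref{lem:heis} it vanishes, and the next component of $\mu$ can be chosen of content $\omega$.

\smallskip
{\it Case 2: $g=0$ and some face $F$ has no parameters.} Then $S_{\omega,j,r}=0$ whenever $\omega_F>0$, and there is nothing to prove.

\smallskip
{\it Case 3: $g=0$ and every face has a parameter.} For $x\in X$, let $\mu^x$ be the Maurer--Cartan element formed by the prescribed components in $\NN x$. We strengthen the induction hypothesis as follows.
\begin{quote}
For each $x$ there is a gauge transformation $\exp(\ell^x)$ of $\fl^x(S)$, where $\ell^x$ has no components in $\NN x$, which carries $\rho_x(\mu)$ to $\rho_x(\mu^x)$ in orders less than $r$.
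\end{quote}
This is vacuous for $r=1$. Since $\rho_x(\mu^x)$ is a Maurer--Cartan element to all orders, (F1) shows that $\rho_x$ kills the obstruction. For $k\geq1$ we get $o_{\omega,j}=0$ from Lemma \ref{lem:loc}(2). For $k=0$ we get it from Lemma \ref{lem:euler}. Thus $\mu$ extends to order $r$.

Now $\exp(\ell^x)\cdot\rho_x(\mu)-\rho_x(\mu^x)$ is, in order $r$, a cocycle of degree $2$. We examine its component of multidegree $(\omega,j)$.
\begin{itemize}
\item If $\omega\in\NN x$, it is zero, because $\mu=\mu^x$ and $\ell^x=0$ on $\NN x$.
\item If $\bar\omega\notin\ZZ[x]$, it is exact by Lemma \ref{lem:loc}(1).
\item If $\omega=d\one+kx$ with $d\geq1$ and $k\leq0$, it is exact by Lemma \ref{lem:euler}.
\item If $\omega=d\one+kx$ with $d\geq1$ and $k\geq1$, we make it exact by adding a cocycle to the component $\mu_{\omega,j,r}$, using Lemma \ref{lem:loc}(2). This is allowed because $\omega$ is mixed. It causes no conflict with any $y\neq x$, because $\bar\omega\notin\ZZ[y]$.
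\end{itemize}
Changing $\ell^x$ by primitives of these components, we obtain the stronger hypothesis in order $r$.
\end{proof}

\section{Semiuniversality}\label{sec:5}

\subsection{Specialization to the Brauer graph algebra}

Let $o$ denote the point at which all auxiliary variables are $1$ and all parameters are $0$. Let $D_o$ be the value at $o$ of the differential of Lemma \ref{lem:vertex}. Then $(M,D_o)$ is semi-free. The height filtration shows that $\pi\colon(M,D_o)\to(\tL,\partial_z)$ is a quasi-isomorphism. By (F1)--(F3), the functor $\Def_B$ is therefore controlled by $\fd(M,D_o)$.

Given $t\in\cX(R)$, evaluate $\mu$ at $t$, with the auxiliary variables equal to $1$. The resulting sum is finite on each basis element of $A^*$. Indeed, a monomial which is nonzero at $t$ contains a bounded number of parameters, each with $j\geq-1$. Since heights are nonnegative, the number of auxiliary variables in a contributing monomial is bounded too. This bounds $\omega_v$ for all $v$. Since lengths of paths are nonnegative, it also bounds $\omega_F$ for all $F$.

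Thus $\mu(t)-\mu(o)$ is a Maurer--Cartan element of $\fd(M,D_o)\otimes\mathfrak m_R$, and we have a morphism
\[
\Phi\colon\cX\to\Def_B .
\]

\subsection{Hochschild cohomology in degrees $2$ and $3$}

The algebras $(M,D_o)$ and $B$ are graded by $W=(\ZZ^H\oplus\ZZ)/\langle(m_v[v],1)\mid v\in V\rangle$. Since $B$ is finite dimensional, $\hh^*(B)=\prod_{\sigma\in W}\hh^*(B)_\sigma$. Composing with $\pi$, we see that $\hh^*(B)_\sigma$ is the cohomology of $K_\sigma$ with a perturbed differential. The terms of the perturbation have weights $\sum_vr_v(m_v[v],1)$ with $0\neq(r_v)\in\NN^V$. If $g\geq1$, they raise the content by $\sum_vr_vm_vv$.

The space $K_\sigma$ is finite dimensional in each degree. To see this, note that the two functions
\[
(\lambda,j)\mapsto\sum_h\lambda_h|\alpha_h|-jn,\qquad(\lambda,j)\mapsto\sum_h\frac{\lambda_h}{m_h\,\mathrm{val}(v(h))}-j
\]
are defined on $W$. The degree of a monomial $Pu^i\otimes p\varepsilon^e$ exceeds the value of the first by $\mathrm{length}(P)+2i-e$. This bounds $P$ and $i$, and the second function then bounds $p$.

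By the homological perturbation lemma, $\hh^*(B)_\sigma$ is the cohomology of $\HH(K)_\sigma$ with a differential $\delta=\delta_1+\delta_2+\cdots$, where $\delta_i$ raises $j$ by $i$. The terms of $\delta$ have weights and contents as above. Up to sign, $\delta_1$ is the Gerstenhaber bracket with the class of $\partial_z$, which is $\sum_vy_v$ with $y_v=\chi^v_{m_v,1}$.

Let $L\subseteq\HH(K)$ be the sum of the weight spaces $(k[x],j)$ for which $x$ is a face, or $x$ is a vertex and $k<m_x$. It contains the classes attached to all the parameters. The {\it leading term} of a cochain is its component with the least $j$.

\begin{lemma}\label{lem:survive}
Let $\xi$ be a $W$-homogeneous cocycle of $\fd(M,D_o)$ of degree at most $3$. If $\xi$ has a leading term which represents a nonzero element of $L$, then $\xi$ is not exact.
\end{lemma}

\begin{proof}
It suffices to show that in degrees at most $3$ the image of $\delta$ has no component in $L$. A term of $\delta$ from weight $k'[y]$ to weight $k[x]$ requires an equation
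\[
k'y+\sum_vr_vm_vv=kx+d\one\qquad\text{in }\ZZ^X,\quad(r_v)\neq0 .
\]
If the target lies in $L$, the coefficient of a vertex with $r_v>0$ shows that $d>0$. For $g\geq1$ this is impossible, since the contents force $d=0$.

For $g=0$, every face occurs on the right, so $y$ is the only face and $k'>0$. We are then in the Brauer case, with $w_y=2|E|\geq4$. By Proposition \ref{prop:coh}, the classes of weight $k'[y]$ have degree at least $w_y-1\geq3$. So their images have degree at least $4$.
\end{proof}

\begin{proposition}\label{prop:tangent}
The morphism $\Phi$ is bijective on tangent spaces.
\end{proposition}

\begin{proof}
The derivative of $\mu$ at $o$ with respect to a parameter is a $W$-homogeneous cocycle. Its leading term represents a nonzero multiple of the attached class. By Lemma \ref{lem:survive}, these cocycles are linearly independent in $\hh^2(B)$. The cohomology of $\delta$ is no larger than that of $\delta_1$. So it remains to show that the attached classes span the cohomology of $\delta_1$ in degree $2$.

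Fix a vertex $v$, and put $m=m_v$ and $\theta=\theta_h$ for some $h$ with $v(h)=v$. Let $\chi$ be $1$ or a class $\chi^v_{k,j}$ with $j\geq0$. Then $\delta_1\chi=0$. Indeed, $[y_v,\chi]$ would have $p=-1$ in \eqref{degree}, and for $v'\neq v$ and $\chi\neq1$ the space $\HH(K)$ vanishes in the weight of $[y_{v'},\chi]$.

The classes $\theta$ and $\eta$ are, up to sign, those of the derivations of $\tL$ which count $\alpha_h$ and $\varepsilon$. Hence $\delta_1\theta=\pm my_v$ and $\delta_1\eta=\pm\sum_{v'}y_{v'}$. The Leibniz rule gives
\[
\delta_1(\chi\theta)=\pm m\,\chi y_v,\qquad\delta_1(\chi\theta\eta)=\pm m\,\chi y_v\eta+(\text{a term without }\eta).
\]
By the first formula, the classes $\chi^v_{k,j}$ of degree $2$ with $k\geq m$ are exact. By the second, $\delta_1$ is injective on the span of the classes $\chi\theta\eta$, where $v$ and $\chi$ vary. By Lemma \ref{lem:deg2}, these two families and the attached classes together span $\HH^2(K)$. This proves the claim.
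\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{ginz}}

It remains to prove that $\Phi$ is smooth. Choose a homogeneous basis $(Q_i)$ of $\mathcal Q$, and lift $\mu$ to an element $\widetilde\mu\in\fc(\widetilde S)$. The defect of $\widetilde\mu$ has the form $\sum_iQ_i\,\xi_i$, where the $\xi_i$ are homogeneous series in the variables with coefficients in $\fc$. In order $2$, the class of the defect is that of $\frac12[\mu_1,\mu_1]$, where $\mu_1$ is the linear term. Hence, by the last assertion of Lemma \ref{lem:face}, the constant terms of the $\xi_i$ represent linearly independent elements of $L$.

Let $R'\to R$ be a small extension with kernel $I$. Let $t\in\cX(R)$, and let $\mathcal B\in\Def_B(R')$ be a lift of $\Phi(t)$. Lift the coordinates of $t$ arbitrarily to a point $t'$ with coordinates in $\mathfrak m_{R'}$. Then $Q_i(t')\in I$. As $I\mathfrak m_{R'}=0$, the defect of $\widetilde\mu(t')$ is
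\[
\sum_iQ_i(t')\,\xi_i(o).
\]
It is exact, because $\Phi(t)$ lifts. The leading term of $\xi_i(o)$ is the constant term of $\xi_i$. Apply a linear form on $I$ and project to a single weight in $W$. Lemma \ref{lem:survive} then shows that all $Q_i(t')$ vanish. Thus $t'\in\cX(R')$.

By (F1), the deformations $\mathcal B$ and $\Phi(t')$ differ by a class in $\hh^2(B)\otimes I$. By Proposition \ref{prop:tangent}, we can remove this difference by adding elements of $I$ to the coordinates of $t'$. This does not change the values of the quadrics. So $\mathcal B$ is the image of a lift of $t$, and $\Phi$ is smooth. \qed

\section{Consequences and examples}\label{sec:6}

Let $B$ be an ordinary Brauer graph algebra of dimension $d$ whose graph is not exceptional. Call a face {\it small} if its perimeter is at most $3$. Let $N$ be the number of small faces, and $N_{\rm odd}$ the number of faces of odd perimeter. For a set $J$ of small faces, let $\cX_J\subseteq\hh^2(B)$ be the linear subspace
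\[
a=0,\qquad\psi_F=0\ \text{ for }F\in J,\qquad\varphi_F=\tau_F=0\ \text{ for small }F\notin J .
\]
If $\Gamma$ is bipartite, let $\cX_\infty$ be the subspace on which $c$ and all the $\psi_F$ vanish.

\begin{corollary}\label{branches}
The complete local ring of $\mathrm{Alg}_d$ at $B$ is a power series ring over the complete local ring of the cone \eqref{eqs} at its vertex. This cone is reduced. It is the union of the $\cX_J$ and, if $\Gamma$ is bipartite, of $\cX_\infty$. The number of branches of $\mathrm{Alg}_d$ at $B$ is as follows.
\begin{enumerate}
\item If $\Gamma$ is not bipartite, it is $2^N-N_{\rm odd}$ if all faces are small, and $2^N$ otherwise.
\item If $\Gamma$ is bipartite, it is $2^N$ if $g=0$ and exactly one face is not small, and $2^N+1$ otherwise.
\end{enumerate}
In particular, $\mathrm{Alg}_d$ is smooth at $B$ if and only if $\Gamma$ is a tree, or $\Gamma$ is not bipartite and $N=0$.
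\end{corollary}

\begin{proof}
The formal neighbourhood of $B$ in $\mathrm{Alg}_d$ is smooth over $\Def_B$. This gives the first assertion.

The coordinate ring of the cone is graded by the monomials in $a$ and the parameters of type (D). Each graded piece is zero or a quotient of $\kk[b,c]$ by linear forms, and it depends only on the set of variables occurring in the monomial. Hence there is no nonzero homogeneous nilpotent element, and the ring is reduced. The description of its points follows directly from \eqref{eqs}.

The only linear relation among the forms $c(F)$ is $\sum_Fc(F)=0$. Therefore a proper inclusion $\cX_J\subset\cX_{J'}$ occurs exactly when $J'$ is the set of all faces and $J'\setminus J$ is a single face of odd perimeter. In the bipartite case, $\cX_J\subseteq\cX_\infty$ exactly when $J$ contains all bigons and the equations $c(F)=0$ for $F\in J$ force $c=0$. This means that $g=0$ and at most one face is not small. As $\Gamma$ is not exceptional, there is then exactly one such face. The counts follow. The last assertion follows because $N_{\rm odd}$ is even.
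\end{proof}

\begin{remark}
Every coordinate axis lies in the base \eqref{eqs}. So each basis class of $\hh^2(B)$ lifts to a formal $A_\infty$-deformation, for any grading.

Let $F$ be a face of winding number $-2$ and of any perimeter. Then $\varphi_1$ and $\psi_1$ have the weights of operations which send the sequence of arrows of $F$ to an idempotent and to a socle element respectively. These are the weights of the two deformations discussed in \cite[Section 4.3]{LWX}, the second of which is conjectural there. The equation $\varphi_1\psi_1=0$ extends the obstruction found for bigons in \cite[Section 3.4]{LWX}.

For a triangle in an ordinary Brauer graph, $\tau_1$ has the weight of the term by which the relations of the hybrid algebras of Erdmann and Skowro\'nski \cite{ES} differ from those of $B$.
\end{remark}

\begin{example}
Let $\Gamma$ be the graph on the torus with one vertex of multiplicity $1$, two edges and one face of perimeter $4$. By Theorem \ref{main}, the base is smooth of dimension $2$, and all deformations are of type (C).

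In \cite[Example 5.2]{LWX} the value $\dim\hh^2(B)=6$ is given, but the four additional cocycles listed there are exact. In the notation of that example, the cocycle $\alpha_4\alpha_1\mapsto\alpha_4\alpha_3\alpha_2\alpha_1$ is the coboundary of $\alpha_1\mapsto\alpha_3\alpha_2\alpha_1$. The other three are obtained by rotation.
\end{example}

\begin{example}\label{exa:fail}
Let $\Gamma$ be a single edge joining two vertices of multiplicity $2$. This graph is exceptional, and $B\cong\kk[x,y]/\langle x^2,y^2\rangle$. The equations \eqref{eqs} would give a branch of dimension $3$, whose coordinates are $\psi_1$ and the two parameters of type (B). The orbit of $B$ has dimension $12$, so $\mathrm{Alg}_4$ would have a component of dimension $15$. But the five components of $\mathrm{Alg}_4$ found by Gabriel \cite{Ga} have dimensions $16$, $14$, $13$, $13$ and $10$. Thus the hypothesis of Theorem \ref{main} cannot simply be omitted.
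\end{example}

\appendix

\section{The cohomology of the Koszul complex}\label{app}

We prove Proposition \ref{prop:coh}. The complex $K$ has a basis of monomials $Pu^i\otimes p\varepsilon^e$, where $(P,p)$ is a pair of parallel paths, $P$ runs along a face, and $p$ turns around a vertex. The operator $[\eta,-]$ does not change the pair. The operator $[\sum_h\theta_h,-]$ extends both paths by arrows with the same label $h$, either at the end or at the beginning.

Call the following pairs {\it special}, where $e\in E$, $h\in H$ and $k\geq1$:
\[
(e,e),\ (\beta_h,\alpha_h);\qquad(\gamma_h^k,\bar h),\ (\beta_h\gamma_h^k,\alpha_h);\qquad(\bar h,C_h^k),\ (\beta_h,\alpha_hC_h^k).
\]

\smallskip
{\it Step 1: the other pairs do not contribute.} At each vertex of $Q$ two arrows arrive and two leave. If $h\neq l$ are the labels of the arriving arrows, then $h'=l^+$, whereas $h'\neq h^+$. Consequently a pair other than $(e,e)$ has no extension at the end if its paths have the same last label, and exactly one otherwise. The same holds at the beginning.

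Call a pair {\it reduced} if its paths share neither their first nor their last label. Deleting a shared last label leaves a pair with no shared last label, and similarly for first labels. If both labels are shared and one path has length $1$, the pair is special. Hence each non-special pair is obtained from a unique reduced non-special pair by extending it at no end, one end or both ends.

For a reduced non-special pair, the extension at both ends exists. This is clear if both paths are non-trivial. If one is trivial, the other is a closed path which starts with some label $h$ and is continued by the label $\iota h$, as it is not a power of a full cycle. So after extension at the end, the first labels are still different.

The non-special pairs thus fall into groups of four. For fixed $i$ and $e$, each group spans a complex $\kk\to\kk^2\to\kk$ under $[\sum_h\theta_h,-]$, with all four matrix entries nonzero. This complex is exact. Filtering by $e$, we see that the non-special pairs span an acyclic direct summand of $K$.

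\smallskip
{\it Step 2: the special pairs.} Fix $x\in X$, $k\geq1$ and $j\geq-1$. For a half-edge $h$ of $x$ put
\[
(\chi_h,\ h^*,\ d_h)=\begin{cases}(\gamma_h^ku^j\otimes1,\ h',\ |\beta_h|)&\text{if $x$ is a face},\\(u^j\otimes C_h^k,\ h^+,\ |\alpha_h|)&\text{if $x$ is a vertex}.\end{cases}
\]
Then $\sum_hd_h=w_x$, and each $\chi_h$ has degree $|\chi|=kw_x+j(2-n)$. The special part of $K$ of weight $(k[x],j)$ has the basis $\chi_h$, $\theta_h\chi_h$, $\chi_h\eta$, $\theta_h\chi_h\eta$. For $j=-1$ only the last two kinds are present, and we compute after inverting $u$. The defining relations and the Koszul sign rule give
\[
(-1)^{|\chi|}\chi_{h^*}\theta_h=(-1)^{kw_xd_h}\nu_h^{\,j}\;\theta_h\chi_h,\qquad\eta\chi_h=(-1)^{jn}\nu_x^{\,k}\;(-1)^{|\chi|}\chi_h\eta .
\]
So this part is the tensor product of two complexes. The first is the cellular cochain complex of a circle with a local system of monodromy $(-1)^{kw_x}\nu_x^j$. It is acyclic unless (i) holds, and then its cohomology has the basis $\chi,\chi\theta$. For $j\geq0$, the second is $\kk\to\kk\eta$ with differential $\pm(1-(-1)^{jn}\nu_x^k)$, which vanishes exactly when (ii) holds. For $j=-1$ it is $\kk\eta$. This proves (2).

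For the pairs $(e,e)$ and $(\beta_h,\alpha_h)$ the same formulas hold with $k=0$. The circle is replaced by the graph $Q$ with the local system $\nu^j$. This proves (1). \qed

\end{document}
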